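\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\CC{{\cal C}}
\def\ga{\mathfrak{a}}
\def\ass{{\rm ass}}
\def\Ass{{\rm Ass}}
\def\Den{{\rm Den}}

\title{Ore subsets and the largest left quotient ring of a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bavula showed that every ring $R$ has a largest left Ore set $S_0(R)$ of regular elements, and hence a largest left quotient ring $Q_l(R)=S_0(R)^{-1}R$. More generally, there is a largest left denominator set with any given associated ideal. We give a proof that uses no induction and no products of more than two denominators. The idea is to impose the Ore condition on arbitrary subsets. The largest such subset of a multiplicative set is then multiplicatively closed because it is the largest. The same maximality gives a criterion for the classical left quotient ring to exist, from which Bavula's results on semi-simple and left artinian rings $Q_l(R)$ follow directly. The description of the units of $Q_l(R)$ and the equality $Q_l(Q_l(R))=Q_l(R)$ are also proved.

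\medskip

{\em Key Words: Ore subset, denominator set, largest left quotient ring, classical left quotient ring.}

{\em Mathematics subject classification 2020: 16U20, 16S85, 16P20.}

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Existence of the largest left quotient ring.
\item Properties of the largest left quotient ring.
\end{enumerate}
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of \cite{Bav}, the existence of {\em the largest left quotient ring of a ring}, and to derive the basic properties of this ring. The numbering of results in \cite{Bav} is that of the arXiv version of January 2011.

All rings have $1\neq 0$. For a ring $R$, we write $R^*$ for its group of units, $\CC_R$ for its set of regular elements (non-zero-divisors), and $Q_{cl}(R)=\CC_R^{-1}R$ for its classical left quotient ring, when there is one. The remaining notation is listed at the end of the Introduction.

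\medskip

{\bf The largest left denominator sets}.

\begin{itemize}
\item (Theorem \ref{main}; \cite[Theorem 2.1]{Bav}) {\em For every $\ga\in\Ass_l(R)$, the set $\Den_l(R,\ga)$ has a largest element $S_\ga(R)$, and it contains the monoid generated by any non-empty family of its members. In particular, the ring $Q_l(R)=S_0(R)^{-1}R$ exists for every $R$.}
\end{itemize}

The proof in \cite{Bav} first shows that two members of $\Den_l(R,\ga)$ generate a third, and then takes a directed union. The first step consists of three inductions along a word in the generators: one for the Ore condition, one for the associated ideal and one for the denominator condition. The shortest later treatment known to us is \cite[Lemma 2.4]{Bav-strong}, which is used in \cite[Section 2]{Bav-reg} to find the largest left Ore set in any multiplicative set. It also moves along a word $s_1t_1\cdots s_nt_n$ factor by factor. So does the argument for domains in \cite{KL}, see \cite[Section 2]{HL}.

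Words are needed there because the sets being united are required to be monoids. We drop this requirement. Let $S$ be the union of {\em all} subsets of $\CC_R$ that satisfy the left Ore condition. Then $SS=\{st\,|\,s,t\in S\}$ is one of these subsets, so $SS\subseteq S$, and $S$ is the required set $S_0(R)$. For a general ideal $\ga$, we work inside the monoid of elements that are regular modulo $\ga$, and the other two inductions are replaced by two inclusions.

\medskip

{\bf The units of $Q_l(R)$, and the rings $R$ with $Q_l(R)$ semi-simple}.

\begin{itemize}
\item (Theorem \ref{units}; \cite[Theorem 2.8]{Bav}) {\em $Q_l(R)^*=\{s^{-1}t\,|\,s,t\in S_0(R)\}$, $R\cap Q_l(R)^*=S_0(R)$ and $Q_l(Q_l(R))=Q_l(R)$.}
\item (Theorem \ref{chain}; cf. \cite[Corollary 2.10]{Bav}) {\em The ring $Q_{cl}(R)$ exists iff the chain of left ideals $Q_l(R)c^n$, $n\geq 1$, stabilizes for each $c\in\CC_R$. In particular, it exists when $Q_l(R)$ is left artinian.}
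\item (Theorem \ref{semisimple}; \cite[Theorem 2.9]{Bav}) {\em The ring $Q_l(R)$ is semi-simple precisely when $R$ has a semi-simple classical left quotient ring.}
\end{itemize}

In \cite{Bav}, the semi-simple and left artinian cases are deduced from the theorem on units, and the latter case also uses the fact that left artinian rings are left Noetherian. Here neither is needed: one cancellation in $R$ and the maximality of $S_0(R)$ suffice.

\medskip

{\bf Sources of the ideas}. The two-factor computation in Lemma \ref{core}.(1) is the inductive step of the proofs above. That a product of two left Ore sets satisfies the Ore condition, although it need not be a monoid, is an observation of \v{S}koda \cite[6.9]{Sk}, recalled in \cite[Section 2]{HL}. Hoffmann and Levandovskyy consider the Ore condition for arbitrary subsets of a domain and show that it passes to left saturations \cite[Section 7]{HL}; Lemma \ref{core}.(2) uses the same observation. Taking the union of all admissible subsets is Tarski's construction of a greatest fixed point \cite{Tar}. The proof of Theorem \ref{units} is a condensed form of that of \cite[Proposition 2.7.(2) and Theorem 2.8]{Bav}. Our contribution is to obtain multiplicative closure as a consequence of maximality, together with the resulting proofs of Theorems \ref{main} and \ref{chain}.

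No result of the papers just mentioned is assumed. We use Ore's construction of rings of fractions. As in \cite{Bav}, we also quote Goldie's Theorem, and only for the equivalence of the classical conditions 2--5 in Theorem \ref{semisimple}.

\medskip

{\bf Notation}:

\begin{itemize}
\item for $X,Y\subseteq R$, $XY:=\{xy\,|\,x\in X,\,y\in Y\}$ is the set of products (in \cite{Bav} this symbol means the generated monoid);
\item $\langle X\rangle$ is the smallest submonoid of $(R,\cdot)$ containing $X$;
\item $\ass(X):=\{r\in R\,|\,xr=0$ for some $x\in X\}$;
\item for an ideal $\ga\neq R$, $\CC(\ga):=\{c\in R\,|\,c+\ga\in\CC_{R/\ga}\}$;
\item $\Den_l(R,\ga)$ is the set of left denominator sets $S$ of $R$ with $\ass(S)=\ga$, and $\Ass_l(R)$ is the set of ideals $\ga$ for which it is non-empty.
\end{itemize}

\section{Existence of the largest left quotient ring}

In this section, we prove one lemma on Ore subsets (Lemma \ref{core}) and deduce the main theorem (Theorem \ref{main}) from its first statement.

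\medskip

{\bf The largest left Ore subset of a multiplicative set}. A {\em multiplicative set} is a submonoid of $(R,\cdot)$ that does not contain $0$.

\medskip

{\it Definition}. An arbitrary subset $X$ of $R$ is a {\em left Ore subset} if
\begin{equation}\label{ore}
Xr\cap Rx\neq\emptyset\quad\mbox{for all } x\in X \mbox{ and } r\in R.
\end{equation}
For a multiplicative set $C$, let $C^\circ$ be the union of all left Ore subsets of $R$ that are contained in $C$.

\medskip

Thus a {\em left Ore set}, in the usual sense, is a left Ore subset that is also a multiplicative set. Any set of units is a left Ore subset, since $xr=(xrx^{-1})x$.

\begin{lemma}\label{core}
Let $C$ be a multiplicative set of $R$ and $S=C^\circ$. Then
\begin{enumerate}
\item $S$ is a left Ore set.
\item If $c\in C$ and $Rc\cap S\neq\emptyset$ then $c\in S$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Condition (\ref{ore}) passes to unions, so $S$ is a left Ore subset. Given $s,t\in S$ and $r\in R$, choose $t',s'\in S$ and $a,b\in R$ with $t'r=at$ and $s'a=bs$. Then
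$$(s't')r=b(st).$$
So $SS$ is a left Ore subset contained in $C$, and so is $\{1\}$. By the definition of $S$, both lie in $S$. Finally, $0\notin S$ since $S\subseteq C$.

2. Take $s\in Rc\cap S$. For every $r\in R$, the set $Sr$ meets $Rs\subseteq Rc$. So $S\cup\{c\}$ is a left Ore subset contained in $C$, and therefore it lies in $S$. $\Box$

\medskip

{\bf The largest left denominator sets}. Recall from \cite[Section 2.1]{MR} that, for a left Ore set $S$, the set $\ass(S)$ is an ideal different from $R$, and that $S$ is a {\em left denominator set} when its elements are regular modulo $\ass(S)$. So $\Den_l(R,\ga)$ consists of the left Ore sets $S\subseteq\CC(\ga)$ with $\ass(S)=\ga$. The set $\CC(\ga)$ is multiplicative, and $\ass(\CC(\ga))\subseteq\ga$.

\begin{theorem}\label{main}
Let $R$ be a ring and $\ga\in\Ass_l(R)$.
\begin{enumerate}
\item $S_\ga(R):=\CC(\ga)^\circ$ is the largest element of $\Den_l(R,\ga)$, and hence the union of all its elements.
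\item For any non-empty family $\{S_i\}_{i\in I}$ in $\Den_l(R,\ga)$, the monoid $\langle\bigcup_{i\in I}S_i\rangle$ belongs to $\Den_l(R,\ga)$. It is the least upper bound of the family, and the union of the monoids generated by the finite subfamilies.
\item The operation $S_1\vee S_2:=\langle S_1\cup S_2\rangle$ makes $(\Den_l(R,\ga),\subseteq)$ an ordered abelian semigroup.
\end{enumerate}
\end{theorem}

{\it Proof}. Let $C$ be any submonoid of $\CC(\ga)$ that contains some $S\in\Den_l(R,\ga)$. Then $S\subseteq C^\circ\subseteq\CC(\ga)$, and so
$$\ga=\ass(S)\subseteq\ass(C^\circ)\subseteq\ass(\CC(\ga))\subseteq\ga.$$
By Lemma \ref{core}.(1), $C^\circ\in\Den_l(R,\ga)$.

1. Take $C=\CC(\ga)$. Every member of $\Den_l(R,\ga)$ is a left Ore subset contained in $C$, so it lies in $C^\circ$.

2. Take $C=\langle\bigcup_{i\in I}S_i\rangle$. Then $C^\circ$ is a submonoid of $C$ containing every $S_i$, so $C=C^\circ\in\Den_l(R,\ga)$. The remaining assertions hold for the monoid generated by any family of submonoids.

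3. By statement 2, $S_1\vee S_2$ is the join in $\Den_l(R,\ga)$. A join is associative, commutative and order-preserving. $\Box$

\medskip

Since $\{1\}\in\Den_l(R,0)$, the theorem applies to $\ga=0$ and gives
$$S_0(R)=(\CC_R)^\circ.$$
By Ore's theorem \cite[2.1.12]{MR}, for each left Ore set $S\subseteq\CC_R$ there is a ring $S^{-1}R\supseteq R$, unique up to isomorphism over $R$, in which the elements of $S$ are units and every element has the form $s^{-1}r$ with $s\in S$ and $r\in R$.

\medskip

{\it Definition} (\cite{Bav}). The ring $Q_l(R):=S_0(R)^{-1}R$ is the {\em largest left quotient ring} of $R$.

\begin{corollary}\label{lattice}
$\Den_l(R,0)$ is an abelian monoid and a complete lattice, in which the meet of a non-empty family $\{S_i\}_{i\in I}$ is $(\bigcap_{i\in I}S_i)^\circ$.
\end{corollary}

{\it Proof}. The set $\{1\}$ is the identity for $\vee$ and the least element. Joins and the largest element are given by Theorem \ref{main}, and meets by Lemma \ref{core}.(1). $\Box$

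\medskip

{\it Remark}. Unions and products also preserve the right Ore condition. So the proofs of Lemma \ref{core}.(1) and Theorem \ref{main} apply to subsets satisfying both Ore conditions, and they give the two-sided theorem \cite[Theorem 4.1]{Bav}.

\section{Properties of the largest left quotient ring}

In this section, $S:=S_0(R)$ and $Q:=Q_l(R)$. We describe the units of $Q$ and determine when $Q$ is classical and when it is semi-simple. Theorems \ref{chain} and \ref{semisimple} do not depend on Theorem \ref{units}.

\medskip

{\bf The units of $Q_l(R)$}.

\begin{theorem}\label{units}
\begin{enumerate}
\item $S_0(Q)=Q^*$ and $S_0(Q)\cap R=S$.
\item The group $Q^*$ is generated by the elements of $S$ and their inverses.
\item $Q^*=\{s^{-1}t\,|\,s,t\in S\}$.
\item $Q_l(Q)=Q$.
\end{enumerate}
\end{theorem}

{\it Proof}. Put $T=S_0(Q)$. As $Q^*$ is a left Ore subset of $Q$, we have $S\subseteq Q^*\subseteq T$.

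Let $t\in T\cap R$ and $r\in R$, and write $t'r=qt$ with $t'\in T$ and $q\in Q$. Choose $s_1\in S$ with $s_1t'\in R$, and then $s_2\in S$ with $s_2s_1q\in R$. Now $s_2s_1t'\in T\cap R$ and $(s_2s_1t')r=(s_2s_1q)t$. So $T\cap R$ is a left Ore subset of $R$. It lies in $\CC_R$ and contains $S$, whence $T\cap R=S$.

For each $t\in T$ there is $s\in S$ with $st\in T\cap R=S$. Therefore
$$T\subseteq\{s^{-1}s'\,|\,s,s'\in S\}\subseteq Q^*\subseteq T,$$
which proves statements 1--3. Since $T$ consists of units of $Q$, we get $Q_l(Q)=T^{-1}Q=Q$. $\Box$

\medskip

{\bf Criteria for $Q_l(R)$ to be classical and to be semi-simple}.

\begin{theorem}\label{chain}
The ring $Q_{cl}(R)$ exists iff for each $c\in\CC_R$ there is $n\geq 1$ with $Qc^n=Qc^{n+1}$. In that case $S=\CC_R$ and $Q=Q_{cl}(R)$. In particular, this is so whenever $Q$ is left artinian.
\end{theorem}

{\it Proof}. $(\Rightarrow)$ If $\CC_R$ is a left Ore set then $S=(\CC_R)^\circ=\CC_R$. So $Q=Q_{cl}(R)$, and $Qc^n=Q$ for all $c\in\CC_R$ and $n\geq 1$.

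$(\Leftarrow)$ Let $c\in\CC_R$, and write $c^n=s^{-1}bc^{n+1}$ with $s\in S$ and $b\in R$. Then $sc^n=bc^{n+1}$ in $R$, and cancelling the regular element $c^n$ gives $s=bc$. By Lemma \ref{core}.(2), $c\in S$. Hence $\CC_R=S$ is a left Ore set. $\Box$

\begin{theorem}\label{semisimple}
For a ring $R$, conditions 1--5 are equivalent, and they imply that $S=\CC_R$ and $Q=Q_{cl}(R)$.
\begin{enumerate}
\item The ring $Q$ is semi-simple.
\item $R$ has a classical left quotient ring, and it is semi-simple.
\item Some semi-simple ring contains $R$ as a left order.
\item $R$ is semi-prime, of finite left uniform dimension, and has the a.c.c. on left annihilators.
\item The essential left ideals of $R$ are exactly the left ideals that meet $\CC_R$.
\end{enumerate}
\end{theorem}

{\it Proof}. A semi-simple ring is left artinian. So, by Theorem \ref{chain}, each of conditions 1 and 2 implies that $S=\CC_R$ and $Q=Q_{cl}(R)$, and hence implies the other. The equivalence of conditions 2--5, none of which involves $Q$, is Goldie's Theorem (\cite{Gol}; see \cite[Theorem 11.13]{Lam}). $\Box$

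\end{document}
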